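\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Del}{\mathcal{D}}
\newcommand{\Str}{\mathcal{H}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\Sys}{\mathcal{S}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title{On Strata of Translation Surfaces:\\ Outitude and the Homotopy Types of Iso-Delaunay Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delaunay triangulations divide each stratum of translation surfaces into iso-Delaunay regions. Freedman and Zykoski showed that these regions are contractible in the hyperelliptic components. We show that this fails in general, and in the strongest way: every finite simplicial complex is homotopy equivalent to an iso-Delaunay region in every non-hyperelliptic component of every stratum of sufficiently large genus.

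The proof adapts the outitude method of Haraway, L\"owe, Tate and Tillmann to period coordinates. We also give explicit examples, and show that it is NP-hard to decide whether a triangulation is the Delaunay triangulation of a translation surface with a given framing.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many moduli spaces of geometric structures on a surface are decomposed into cells by assigning a canonical triangulation to each generic structure. Penner~\cite{Penner} did this for decorated hyperbolic surfaces, and Haraway, L\"owe, Tate and Tillmann~\cite{HLTT} did it for decorated convex projective surfaces. For flat cone surfaces the canonical choice is the \emph{Delaunay triangulation}~\cite{MS,Veech}. Rivin~\cite{Rivin} showed that the flat surfaces with given cone angles and given Delaunay triangulation are parameterised, up to scale, by a convex polytope.

A \emph{translation surface} is a flat cone surface with trivial linear holonomy. The translation surfaces with given cone angles form a \emph{stratum}. We consider marked surfaces up to rotation and scaling. In a connected component of a stratum, the surfaces whose unique Delaunay triangulation is a given triangulation form an \emph{iso-Delaunay region}. Trivial holonomy is a non-linear condition on Rivin's polytope, so his theorem does not determine the topology of these regions. It is natural to ask whether they are nevertheless contractible. This would be a first step towards a combinatorial model of the stratum, on which one could test the conjecture of Kontsevich and Zorich~\cite{KZ97} that its components are aspherical.

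Zykoski~\cite{Zykoski} obtained such a model from the $L^\infty$ variant of the Delaunay triangulation, whose regions are polytopes. For the Euclidean Delaunay triangulation, Freedman and Zykoski~\cite{FZ} proved that the regions are convex in angle coordinates for a class of symmetric triangulations that covers the hyperelliptic components. To our knowledge, it has remained open whether iso-Delaunay regions are contractible in general.

The main result of this paper, Theorem~\ref{thm:main2}, answers this in the negative. \emph{For every non-empty finite simplicial complex $K$ there is a number $g_0$ such that every non-hyperelliptic component of every stratum of genus at least $g_0$ contains an iso-Delaunay region homotopy equivalent to $K$.} In particular, the regions can be disconnected, can have any finitely presented fundamental group, and need not be aspherical. In large genus, the hyperelliptic components are therefore the only ones all of whose regions are contractible.

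Statements of this type go back to Mn\"ev~\cite{Mnev}. Adiprasito, Padrol and Theran~\cite{APT} proved one for Delaunay triangulations of point sets in unbounded dimension. In dimension two, Luo, Wu and Zhu~\cite{LWZ} found disconnected spaces of Delaunay triangulations of a fixed flat torus. Our proof does not use Mn\"ev's theorem.

The key idea is taken from \cite{HLTT}. There, a region is described by the positivity of a polynomial called the \emph{outitude}. One freezes some of the coordinates and shows that the inequalities cut out a star-shaped set in the others. The frozen coordinates in \cite{HLTT} range over an orthant, and so the region is a cell. We arrange instead that they range over a space with the homotopy type of $K$.

In \S\ref{sec:outitude}, we observe that the Delaunay condition is an outitude condition, and show that inserting cylinders along the edges of a triangulation confines all of these conditions to convex fibres. In \S\ref{sec:networks}, we construct triangulations for which the remaining conditions encode a given complex. This proves the result for some principal strata (Theorem~\ref{thm:main}). To reach all components, we control the zeros and the spin parity in \S\ref{sec:all}. Examples and the hardness result are in \S\ref{sec:examples}.

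Our bound $g_0$ is far from optimal, and it would be interesting to know what happens in genus three. The results concern the individual regions, and do not decide whether strata are aspherical.

\section{Preliminaries}
\label{sec:prelim}

This section sets up period coordinates (\S\ref{subsec:periods}) and recalls the classification of components of strata (\S\ref{subsec:strata}). We then give a combinatorial way to fix a framing (\S\ref{subsec:coherent}) and record a standard fact about convex fibres (\S\ref{subsec:fibres}).

\subsection{Triangulations and periods}
\label{subsec:periods}

A \emph{triangulation} $\tau$ is a closed, connected, oriented surface $S$ presented as finitely many oriented triangles with their sides glued in pairs. Loops and multiple edges are allowed. We denote the vertex set by $Z$.

For $u,v\in\C$ put $u\wedge v=\operatorname{Im}(\bar u v)$. We write $u\prec v$ if $u\wedge v>0$, and in that case put $\cone(u,v)=\{\lambda u+\mu v\mid\lambda,\mu>0\}$. Within an open half-plane through the origin, $\prec$ is the order by argument.

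A \emph{period vector} $z$ assigns a number $z_e\in\C$ to each oriented edge, so that reversing an edge changes the sign and the sum around each triangle is zero. If the sides of a triangle have periods $(u,v,-u-v)$ in positive cyclic order, then its \emph{triangle parameter} is $u\wedge v$. Let $\Pos(\tau)$ be the set of period vectors with all triangle parameters positive, modulo multiplication by $\C^*$. We may normalise any one edge to have period $1$.

Each $z\in\Pos(\tau)$ gives a translation structure on $S$ by gluing Euclidean triangles. The cone angle at a vertex is $2\pi(k+1)$ for an integer $k\ge0$, called its \emph{order}. The vertex is \emph{regular} if $k=0$ and a \emph{zero} otherwise. The orders sum to $2g-2$, where $g$ is the genus of $S$.

\subsection{Strata and framings}
\label{subsec:strata}

Let $\kappa$ be a list of positive orders, one for each point of $Z$. The \emph{marked stratum} $\widetilde\Str(\kappa)$ is the space of translation structures on $S$ with these zeros, up to isotopy fixing $Z$ and up to the action of $\C^*$. Forgetting the marking gives the stratum $\Str(\kappa)$. A stratum is \emph{principal} if all orders equal $1$. The points of $\Pos(\tau)$ with orders $\kappa$ form an open subset of $\widetilde\Str(\kappa)$.

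The \emph{framing} of a translation structure is the homotopy class of its horizontal vector field among nowhere zero vector fields on $S\setminus Z$. The \emph{index} $\ind(\gamma)$ of an immersed closed curve in $S\setminus Z$ is the winding number of its tangent relative to this field. Two framings agree if and only if they give the same indices to a set of curves generating $H_1(S\setminus Z;\Z)$. By continuity, the framing is constant on each component of $\widetilde\Str(\kappa)$.

If all orders are even, then the values $q(\gamma)=\ind(\gamma)+1 \pmod 2$ on simple closed curves define a function on $H_1(S;\Z/2)$ with $q(x+y)=q(x)+q(y)+x\cdot y$. The \emph{parity} of the surface is $\sum_i q(x_i)q(y_i)\in\Z/2$, where $(x_i,y_i)$ is any symplectic basis \cite{Johnson,KZ03}.

\begin{thm}[Kontsevich and Zorich \cite{KZ03}]
\label{thm:KZ}
Let $g\ge4$. The strata $\Str(2g-2)$ and $\Str(g-1,g-1)$ each have one \emph{hyperelliptic} component, in which every surface has an isometric involution with derivative $-1$. Apart from these, $\Str(\kappa)$ has two components, distinguished by parity, if all orders are even, and one component otherwise.
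\end{thm}

We call a component of $\widetilde\Str(\kappa)$ hyperelliptic if its image in $\Str(\kappa)$ is.

\begin{thm}[Calderon and Salter \cite{CS}]
\label{thm:CS}
Let $g\ge5$. Two marked surfaces in non-hyperelliptic components lie in the same component of $\widetilde\Str(\kappa)$ if and only if they have the same framing.
\end{thm}

To be precise, Theorem A of \cite{CS} states that the monodromy group of a non-hyperelliptic component of $\Str(\kappa)$ is the full stabiliser of the framing in the mapping class group of $(S,Z)$. The form above follows from this and Theorem~\ref{thm:KZ}, since the framing determines the parity. For our main result, Theorem~\ref{thm:CS} is only needed when $K$ is disconnected.

\subsection{Coherent periods}
\label{subsec:coherent}

A \emph{branching} of $\tau$ is an orientation of its edges for which no triangle is bounded by a directed cycle. Fix a branching, and let $z_e$ refer to these orientations. In each triangle, one of the three periods is then the sum of the other two. So for $z\in\Pos(\tau)$ they lie in an open half-plane.

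We call $z\in\Pos(\tau)$ \emph{coherent} if one can choose an argument $\varphi(e)\in\R$ of each $z_e$ such that $|\varphi(e)-\varphi(f)|<\pi$ whenever $e$ and $f$ lie in a common triangle. Denote the set of coherent points by $\Pos^c(\tau)$.

\begin{lem}
\label{lem:coherent}
If $z$ is coherent, then $z'\in\Pos(\tau)$ is coherent if and only if it has the same framing as $z$.
\end{lem}

\begin{proof}
Call an immersed closed curve $\gamma$ \emph{normal} if it crosses edges $e_1,\dots,e_m=e_0$ transversely and cuts off a corner of a triangle by an embedded arc between consecutive crossings. Let $\delta_k\in(-\pi,\pi)$ be the angle from $z_{e_{k-1}}$ to $z_{e_k}$, and put $\delta(\gamma)=\sum_k\delta_k$. These angles are additive within each triangle, because its periods lie in a half-plane. Hence $z$ is coherent if and only if $\delta(\gamma)=0$ for all normal curves $\gamma$.

Let $\zeta_k=\pm z_{e_k}$ be the period of $e_k$ oriented from the right of $\gamma$ to its left, and let $\eta_k\in(-\pi,\pi)$ be the angle from $\zeta_{k-1}$ to $\zeta_k$. Up to sign, $\eta_k$ is the angle of the corner that is cut off, and the sign depends only on the side of $\gamma$ on which the corner lies. The rays from these corners give a direction field transverse to $\gamma$, so $\sum_k\eta_k=2\pi\ind(\gamma)$.

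If the signs in $\zeta_{k-1}$ and $\zeta_k$ agree, then $\eta_k=\delta_k$. Otherwise $\eta_k-\delta_k=\pm\pi$, with the sign of $\eta_k$. Therefore
\begin{equation}
\label{eq:index}
2\pi\ind(\gamma)-\delta(\gamma)
\end{equation}
depends only on $\gamma$ and the branching, and not on $z$. The lemma follows, since normal curves generate $H_1(S\setminus Z;\Z)$.
\end{proof}

\subsection{Convex fibres}
\label{subsec:fibres}

\begin{lem}
\label{lem:fibres}
Let $B$ be a metrisable space, and let $E\subset B\times\R^m$ be an open set whose fibre over each point of $B$ is non-empty and convex. Then the projection $E\to B$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Since $E$ is open, it has a constant local section near each point of $B$. A partition of unity combines these into a global section. The straight-line homotopy in the fibres retracts $E$ onto it.
\end{proof}

\section{Outitude}
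\label{sec:outitude}

We describe the iso-Delaunay regions by outitude conditions in \S\ref{subsec:regions}. In \S\ref{subsec:cylinders}, we enlarge a triangulation so that these conditions have no effect on the homotopy type.

\subsection{Description of the regions}
\label{subsec:regions}

Let $z\in\Pos(\tau)$, and use the same letter for an edge and its squared length. Suppose that $e$ separates triangles $(a,b,e)$ and $(c,d,e)$ with triangle parameters $A$ and $B$. The \emph{outitude} of $e$ is
\[
\Out(e)=e\,\bigl(A(c+d-e)+B(a+b-e)\bigr).
\]
This is the outitude polynomial of \cite{HLTT}, evaluated with both parameters of each edge equal to its squared length. If $\theta$ and $\theta'$ are the angles opposite $e$, then the cosine rule gives $\Out(e)=2eAB(\cot\theta+\cot\theta')$. Hence
\begin{equation}
\label{eq:delaunay}
\Out(e)>0\iff\theta+\theta'<\pi.
\end{equation}
This is the strict local Delaunay condition, and it holds at all edges exactly when $\tau$ is the unique Delaunay triangulation with vertex set $Z$ (see \cite{BS}). Put
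\[
\Del(\tau)=\{z\in\Pos(\tau)\mid \Out(e)>0\text{ for all edges }e\},\qquad \Del^c(\tau)=\Del(\tau)\cap\Pos^c(\tau).
\]
The \emph{iso-Delaunay regions} of a component $\Comp$ of $\widetilde\Str(\kappa)$ are the non-empty sets $\Del(\tau)\cap\Comp$.

\subsection{Inserting cylinders}
\label{subsec:cylinders}

To \emph{insert a cylinder} along an edge $e$, take two new triangles with positively ordered sides. Glue their second sides together, and their third sides together. Now cut $S$ along $e$, and glue the first sides of the new triangles to the two sides of the cut. We call the two resulting copies of $e$ the \emph{rims} of the cylinder, and the other two new edges its \emph{cross edges}. The vertices are determined afresh by the gluing.

A period vector of the new triangulation $\tau'$ consists of a period vector of $\tau$ and one further number $w\in\C$. If $u=z_e$, then the new triangles have sides
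\[
(u,\;w-u,\;-w)\qquad\text{and}\qquad(-u,\;u-w,\;w).
\]
Both have parameter $u\wedge w$. When this is positive, they differ by a half-turn and form a flat cylinder. Given $u$, choosing such a $w$ is the same as choosing their angles $(\alpha,\beta,\theta)$, where $\theta$ is opposite the rim. Thus
\[
\Pos(\tau')=\Pos(\tau)\times\Sigma,\qquad \Sigma=\{(\alpha,\beta,\theta)\in\R_{>0}^3\mid\alpha+\beta+\theta=\pi\}.
\]
We extend a branching of $\tau$ by orienting the rims to have period $u$, and the cross edges to have periods $w$ and $w-u$.

The \emph{padding} of $\tau$ is obtained by inserting one cylinder along each edge of $\tau$. An \emph{extension} of $\tau$ is obtained from its padding by any finite, possibly empty, sequence of further insertions. In the next proof, the use of angles as coordinates follows \cite{Rivin,FZ}.

\begin{lem}
\label{lem:extension}
Let $\tau'$ be an extension of $\tau$. The projections $\Del(\tau')\to\Pos(\tau)$ and $\Del^c(\tau')\to\Pos^c(\tau)$ are homotopy equivalences.
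\end{lem}

\begin{proof}
We have $\Pos(\tau')=\Pos(\tau)\times\Sigma^m$, where $m$ is the number of cylinders. Freeze $z\in\Pos(\tau)$. By \eqref{eq:delaunay}, the outitude conditions are linear inequalities on $\Sigma^m$. So the fibre of the open set $\Del(\tau')$ over $z$ is convex.

We show that it is non-empty. No edge of $\tau$ survives in $\tau'$, so each edge of $\tau'$ was created by an insertion. If it is a cross edge, then its opposite angles both equal $\alpha$ or both equal $\beta$. If it is a rim, then one opposite angle is the angle $\theta$ of its cylinder, and the other belongs to an older triangle. Go through the cylinders in the order of insertion. For each, take $\alpha=\beta$, and take $\theta$ smaller than $\pi$ minus the largest angle of all older triangles. Then $\alpha,\beta<\pi/2$, and every outitude is positive. Lemma~\ref{lem:fibres} gives the first claim.

The second claim follows in the same way once we know that an insertion does not affect coherence. Given arguments before the insertion, assign $\varphi(e)$ to both rims and choose the arguments of the cross edges in $(\varphi(e),\varphi(e)+\pi)$. Conversely, given arguments after the insertion, those of the two rims agree modulo $2\pi$ and differ by less than $\pi$ from that of a cross edge. So they are equal, and define $\varphi(e)$.
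\end{proof}

\begin{lem}
\label{lem:padding}
Suppose that $\tau$ has $T$ triangles. For any positive period vector, the padding of $\tau$ has one vertex for each triangle of $\tau$, and this vertex has order $1$. In particular, its genus is $T/2+1$. The cross edges of the cylinder along $e$ join the vertices corresponding to the two triangles adjacent to $e$.
\end{lem}

\begin{proof}
Each side of a triangle $t$ of $\tau$ is glued to a boundary circle of a cylinder, which identifies its endpoints. A small loop about the resulting vertex passes alternately through the three corners of $t$ and through three straight angles, one in each adjacent cylinder. So the cone angle is $4\pi$. Every boundary circle of a cylinder is accounted for in this way.
\end{proof}

\section{Networks}
\label{sec:networks}

By Lemma~\ref{lem:extension}, it now suffices to find triangulations $\tau$ for which $\Pos^c(\tau)$ has a prescribed homotopy type. We describe triangulations by directed graphs in \S\ref{subsec:network}, construct the graphs we need in \S\ref{subsec:system}, and compute the homotopy type in \S\ref{subsec:type}.

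\subsection{The triangulation of a network}
\label{subsec:network}

A \emph{network} is a finite connected directed graph with three kinds of nodes. A \emph{merge} has an ordered pair of inputs and one output. A \emph{split} has one input and an ordered pair of outputs. A \emph{free node} has at least one input and at least one output. A \emph{flow} assigns a complex number to each arc so that inputs and outputs have the same sum at each node. We use the same symbol for an arc and its value.

We associate a triangulated surface with boundary to each node. It has a side of period $u$ for each input $u$, and a side of period $-u$ for each output $u$.

A merge with inputs $(a,b)$ gives a triangle with sides $(a,b,-a-b)$. A split with outputs $(a,b)$ gives a triangle with sides $(-a,-b,a+b)$. In both cases the triangle parameter is $a\wedge b$.

A free node with inputs $u_1,\dots,u_k$ and outputs $u'_1,\dots,u'_l$ gives an annulus. To describe it, take $w\in\C$ and put
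\[
X_i=u_1+\dots+u_i\quad(0\le i\le k),\qquad Y_j=w+u'_1+\dots+u'_j\quad(0\le j\le l).
\]
Take the triangles $X_{i-1}X_iY_0$ and $Y_jY_{j-1}X_k$. Glue them along equally labelled sides, and glue $X_0Y_0$ to $X_kY_l$. The period vectors of this annulus correspond exactly to a choice of $w$ and of boundary values with $\sum u_i=\sum u'_j$. Its triangle parameters are
\begin{equation}
\label{eq:free}
u_i\wedge(Y_0-X_i)\qquad\text{and}\qquad u'_j\wedge(Y_j-X_k).
\end{equation}
Each is of the form $u\wedge w$ plus a term independent of $w$, where $u$ is an arc at the node.

Gluing these pieces along the arcs gives a triangulation. Its period vectors consist of a flow together with one number $w$ for each free node. We give it the branching in which the edge of an arc $u$ has period $u$, and the interior edges of the annuli are directed from $X$ to $Y$.

\subsection{The network of a system of inequalities}
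\label{subsec:system}

Let $[n]=\{1,\dots,n\}$. A \emph{system} $\Sys$ is a finite set of pairs $(F,G)$ of non-empty subsets of $[n]$, such that each $i\in[n]$ lies in some $F$ and in some $G$. Its \emph{solution set} is
\[
U(\Sys)=\Bigl\{x\in\R^n\Bigm|\min_{i\in F}x_i<\max_{j\in G}x_j\ \text{ for all }(F,G)\in\Sys\Bigr\}.
\]

\begin{lem}
\label{lem:complex}
Every non-empty finite simplicial complex $K$ is homotopy equivalent to the solution set of a system.
\end{lem}

\begin{proof}
Identify the vertex set of $K$ with a proper subset of $[n]$, and realise $K$ in the standard simplex of $\R^n$. Let $\Sys$ consist of the pairs $(F,[n])$, where $F$ runs over the non-faces of $K$. This is a system because $[n]$ is a non-face. A point $x$ lies in $U(\Sys)$ if and only if the set $M(x)$ of indices at which it is maximal is a face. In particular, $K\subset U(\Sys)$.

For $x\in U(\Sys)$, let $h(x)=\max_F\min_{i\in F}x_i$, with $F$ running over the non-faces. The vector with coordinates $\max(x_i-h(x),0)$ is non-zero, and its support is a face. Rescale it to a point $\psi(x)\in K$. The map $\psi$ is continuous, and it is the identity on $K$ because $h$ vanishes there. Since $M(\psi(x))=M(x)$, the segment from $x$ to $\psi(x)$ stays in $U(\Sys)$. So $K$ is a deformation retract of $U(\Sys)$.
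\end{proof}

We now build a network from a system $\Sys$. It has a free node for each pair $\nu=(F,G)\in\Sys$, and one more free node, called the \emph{hub}.

For each $\nu=(F,G)$ and $i\in F$, there is a split whose input $c_{\nu i}$ comes from the node $\nu$ and whose outputs are $(a_{\nu i},b_{\nu i})$. For each $j\in G$, there is a merge whose inputs are $(a'_{\nu j},b'_{\nu j})$ and whose output $c'_{\nu j}$ goes to the node $\nu$. We call the arcs $a,b,a',b'$ \emph{ports}.

There are $n+1$ directed paths from the hub to itself. For $i\in[n]$, the $i$th path has a distinguished arc $s_i$. The last path has two consecutive distinguished arcs $r_-$ and $r_+$. The node between these is a merge with inputs $(r_-,r')$, where $r'$ is an additional arc from the hub. We call its triangle the \emph{base triangle}, and we call $r_-,r_+,s_1,\dots,s_n$ the \emph{anchors}.

Each port still has one loose end. We attach it to a node of its own on one of the paths, according to the following table. Here $p$ denotes the arc of the path at that node on the side facing the anchor. Nodes in the same position are arranged in any order.
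\[
\begin{array}{c|c|c|c}
\text{port}&\text{node}&\text{position}&\text{ordered pair}\\ \hline
a_{\nu i}&\text{merge}&\text{after }s_i&(p,\,a_{\nu i})\\
b_{\nu i}&\text{merge}&\text{after }r_+&(b_{\nu i},\,p)\\
a'_{\nu j}&\text{split}&\text{before }r_-&(p,\,a'_{\nu j})\\
b'_{\nu j}&\text{split}&\text{before }s_j&(b'_{\nu j},\,p)
\end{array}
\]
In a flow, $p$ is the sum of the anchor and the ports attached between the anchor and the node. Conservation at the hub follows from conservation at all other nodes. So a flow is determined by its anchors and ports, and these are subject only to the equations
\begin{equation}
\label{eq:balance}
\sum_{i\in F}c_{\nu i}=\sum_{j\in G}c'_{\nu j},\qquad\text{where } c_{\nu i}=a_{\nu i}+b_{\nu i}\ \text{ and }\ c'_{\nu j}=a'_{\nu j}+b'_{\nu j}.
\end{equation}

Denote the triangulation of this network by $\tau_\Sys$. Put $L=\sum_{(F,G)\in\Sys}(|F|+|G|)$. There are $3L+1$ merges and splits, the hub gives $2n+3$ triangles, and the other free nodes give $L$. So $\tau_\Sys$ has $4L+2n+4$ triangles.

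\subsection{The homotopy type}
\label{subsec:type}

Normalise $r_-=1$. Let $Q$ be the set of flows such that $r_-\prec r_+$, all $s_i$ and all ports lie in $\Lambda=\cone(r_-,r_+)$, and
\begin{equation}
\label{eq:Q}
s_i\prec a_{\nu i}\prec b_{\nu i},\qquad a'_{\nu j}\prec b'_{\nu j}\prec s_j
\end{equation}
for all $\nu=(F,G)$, $i\in F$ and $j\in G$.

\begin{lem}
\label{lem:Q}
A point of $\Pos(\tau_\Sys)$ is coherent if and only if its flow lies in $Q$.
\end{lem}

\begin{proof}
Suppose that the point is coherent. At a merge or split with ordered pair $(a,b)$, we have $\varphi(a)<\varphi(a+b)<\varphi(b)$. So as one moves away from the anchor, $\varphi(p)$ increases in the first and third rows of the table, and decreases in the other two. It follows that
\[
\varphi(r_-)<\varphi(a'_{\nu j})<\varphi(b'_{\nu j})<\varphi(s_j),\qquad
\varphi(s_i)<\varphi(a_{\nu i})<\varphi(b_{\nu i})<\varphi(r_+).
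\]
Every index occurs in a chain of each kind, and $\varphi(r_+)<\varphi(r_-)+\pi$ by the base triangle. Hence the flow lies in $Q$.

Conversely, suppose that the flow lies in $Q$. Every arc other than $r'=r_+-r_-$ is a non-empty sum of anchors and ports. So all arcs have arguments in $[0,\pi)$, and we choose these. For the interior edges of the annuli, choose arguments in $[0,2\pi)$. If a triangle of an annulus has boundary arc $u$, then by \eqref{eq:free} its other two edges have arguments in $(\varphi(u),\varphi(u)+\pi)$. So the point is coherent.
\end{proof}

\begin{lem}
\label{lem:type}
The space $\Pos^c(\tau_\Sys)$ is homotopy equivalent to $U(\Sys)$.
\end{lem}

\begin{proof}
We remove the coordinates in four steps, each time by Lemma~\ref{lem:fibres}.

\emph{Step 1: the numbers $w$.} Let $W\subset Q$ be the open set of flows for which all merges and splits have positive triangle parameter. By Lemma~\ref{lem:Q}, a point of $\Pos^c(\tau_\Sys)$ is a flow in $W$ together with numbers $w$ that make the parameters \eqref{eq:free} positive. For a fixed flow, each $w$ ranges over an intersection of open half-planes. All arcs have arguments in $[0,\pi)$, so this intersection contains every sufficiently large $w$ on a ray of argument slightly less than $\pi$. Hence $\Pos^c(\tau_\Sys)\simeq W$.

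\emph{Step 2: the scale of the ports.} Freeze the anchors and multiply all ports by $\lambda>0$. This preserves $Q$, and identifies it with $Q_1\times\R_{>0}$, where $Q_1$ is the subset on which the lengths of the ports sum to $1$. On $Q$, the merges and splits not listed in the table have positive parameter. At a node in the table, the parameter becomes
\[
\lambda A+\lambda^2B,
\]
where $A$ is $s_i\wedge a_{\nu i}$, $b_{\nu i}\wedge r_+$, $r_-\wedge a'_{\nu j}$ or $b'_{\nu j}\wedge s_j$. In each case $A>0$. So the fibre of $W$ over each point of $Q_1$ is an interval $(0,\lambda_0)$ with $0<\lambda_0\le\infty$. Hence $W\simeq Q_1\simeq Q$. This contraction towards a boundary point is modelled on the treatment of the lower-dimensional cells in \cite{HLTT}.

\emph{Step 3: the ports.} Freeze the anchors and all $c_{\nu i}$ and $c'_{\nu j}$. Writing $a=a_{\nu i}$ and $c=c_{\nu i}$, the conditions on $a$ are
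\[
a\in\Lambda,\qquad c-a\in\Lambda,\qquad s_i\prec a,\qquad a\prec c.
\]
They define an open convex set. If it is non-empty, then $a$ and $c-a$ lie in $\cone(s_i,r_+)$, and so does $c$. Conversely, if $c$ lies in this cone, then a small perturbation of $c/2$ satisfies the conditions. The same argument applies to $a'_{\nu j}$. Hence $Q$ is homotopy equivalent to the set of all $(r_+,s,c,c')$ that satisfy \eqref{eq:balance} and
\[
r_-\prec r_+,\qquad s_i\in\Lambda,\qquad c_{\nu i}\in\cone(s_i,r_+),\qquad c'_{\nu j}\in\cone(r_-,s_j).
\]

\emph{Step 4: the arcs $c$ and $c'$.} Freeze the anchors, and write $s_i=\rho_i(r_-+e^{x_i}r_+)$ with $\rho_i>0$ and $x_i\in\R$. Then $s_i\prec s_j$ if and only if $x_i<x_j$. The remaining conditions define an open convex subset of the linear space \eqref{eq:balance}. For $\nu=(F,G)$, let $i_0$ minimise $x$ on $F$ and let $j_0$ maximise $x$ on $G$. The two sums in \eqref{eq:balance} range over
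\[
\sum_{i\in F}\cone(s_i,r_+)=\cone(s_{i_0},r_+)\qquad\text{and}\qquad\sum_{j\in G}\cone(r_-,s_j)=\cone(r_-,s_{j_0}).
\]
These cones meet if and only if $x_{i_0}<x_{j_0}$. Different pairs $\nu$ involve different variables, so the fibre is non-empty if and only if $x\in U(\Sys)$. Therefore
\[
Q\simeq\{r_+\in\C\mid\operatorname{Im}r_+>0\}\times\R^n_{>0}\times U(\Sys)\simeq U(\Sys).\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:region}
Suppose that $U(\Sys)$ is non-empty. Let $\tau'$ be an extension of $\tau_\Sys$ of genus at least $5$ whose coherent points have no regular vertices. Then $\Del^c(\tau')$ is an iso-Delaunay region of a non-hyperelliptic component of a marked stratum, and it is homotopy equivalent to $U(\Sys)$.
\end{lem}

\begin{proof}
The homotopy equivalence follows from Lemmas~\ref{lem:extension} and~\ref{lem:type}. By Lemma~\ref{lem:coherent}, the set $\Del^c(\tau')$ consists of all points of $\Del(\tau')$ with one particular framing. In particular, it is an open subset of one marked stratum.

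Suppose that it meets a hyperelliptic component. At each point of the intersection, the involution preserves the unique Delaunay triangulation. It fixes no triangle, because a triangle is not centrally symmetric. So on a non-empty open set, the base triangle always has the same parameter as some other triangle. As there are finitely many triangles, one of their parameters equals $r_-\wedge r_+$ as a polynomial. But the parameter of any other merge or split vanishes when all ports do, and the parameter of a triangle in an annulus or cylinder depends on its number $w$. This is a contradiction.

By Theorem~\ref{thm:CS}, the set $\Del^c(\tau')$ lies in a single non-hyperelliptic component $\Comp$. Since the framing is constant on $\Comp$, we have $\Del^c(\tau')=\Del(\tau')\cap\Comp$.
\end{proof}

\begin{thm}
\label{thm:main}
Every non-empty finite simplicial complex is homotopy equivalent to an iso-Delaunay region in a principal stratum.
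\end{thm}

\begin{proof}
Take the system $\Sys$ of Lemma~\ref{lem:complex}. By Lemma~\ref{lem:padding}, the padding of $\tau_\Sys$ has only vertices of order $1$, and has genus $2L+n+3\ge5$. Apply Lemma~\ref{lem:region} to it.
\end{proof}

\section{Regions in arbitrary strata}
\label{sec:all}

Lemma~\ref{lem:region} allows any further insertions of cylinders. We determine their effect on orders and parity in \S\ref{subsec:chains}. They are triangulated forms of familiar handle surgeries, and the parity computation is of the kind made in \cite{KZ03}. The main result is proved in \S\ref{subsec:main}.

\subsection{Chains of cylinders}
\label{subsec:chains}

To insert an \emph{$m$-chain} along an edge $e$ is to insert cylinders $C_1,\dots,C_m$ in turn, the first along $e$ and each later one along a cross edge of its predecessor.

\begin{lem}
\label{lem:orders}
Let $e$ join distinct vertices $v$ and $v'$ of orders $k$ and $k'$, and insert an $m$-chain along $e$. If $m$ is odd, then $v$ and $v'$ merge into one vertex of order $k+k'+m+1$. If $m$ is even, then they remain distinct, keep their other edges, and have orders $k+m/2$ and $k'+m/2$. There are no additional vertices, and the other orders do not change.
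\end{lem}

\begin{proof}
Cutting along $e$ opens the cones at $v$ and $v'$ into sectors of angles $2\pi(k+1)$ and $2\pi(k'+1)$. View $C_1$ as a parallelogram with the rims at the top and bottom, with $v$ on the left, and with the left and right sides glued to form a chosen cross edge $f$.

A small loop about the new vertex passes through the bottom left corner, the sector at $v$ and the top left corner. It then crosses $f$, passes through the top right corner, the sector at $v'$ and the bottom right corner, and crosses $f$ again. Thus $f$ is a loop that divides the cone angle into the parts $2\pi(k+1)+\pi$ and $2\pi(k'+1)+\pi$. The order is $k+k'+2$, which proves the case $m=1$.

Inserting $C_2$ along the loop $f$ separates these two parts and adds a straight angle to each. This proves the case $m=2$. The cross edges of $C_2$ join the two resulting vertices, so the general case follows by induction.
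\end{proof}

\begin{lem}
\label{lem:parity}
Suppose in addition that all orders are even. Then a $1$-chain preserves the parity, while a $3$-chain or a $4$-chain changes it.
\end{lem}

\begin{proof}
Since $e$ is an embedded arc, the original surface has a symplectic basis of simple curves that avoid a disc containing $e$. These curves and their indices are unaffected.

Let $\gamma_0$ be a small circle about $v$, and let $\gamma_i$ be a core curve of $C_i$ at the time of its insertion. Then $\ind(\gamma_0)=k+1$ and $\ind(\gamma_i)=0$ for $i\ge1$. The curve $\gamma_{i-1}$ crosses once the edge along which $C_i$ is inserted. We continue it by a segment across $C_i$, parallel to the cross edge used next, if there is one. The new piece is transverse to the direction of the rims, so the index does not change.

In the final surface, $\gamma_i$ meets $\gamma_j$ once if $|i-j|=1$, and all other pairs are disjoint. We have $q(\gamma_0)=0$ and $q(\gamma_i)=1$ for $i\ge1$. If $m=1$, then the genus increases by one, and the pair $(\gamma_0,\gamma_1)$ completes the symplectic basis. It contributes $0$ to the parity. If $m$ is $3$ or $4$, then the genus increases by two, and we also need the pair $(\gamma_0+\gamma_2,\gamma_3)$. It contributes $1$.
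\end{proof}

\subsection{The main result}
\label{subsec:main}

\begin{thm}
\label{thm:main2}
Let $K$ be a non-empty finite simplicial complex. There is a number $g_0$ such that every non-hyperelliptic component $\Comp$ of every marked stratum $\widetilde\Str(\kappa)$ of genus $g\ge g_0$ has an iso-Delaunay region homotopy equivalent to $K$.
\end{thm}

\begin{proof}
Choose $\Sys$ with $U(\Sys)\simeq K$, and let $T$ be the number of triangles of $\tau_\Sys$, which is even. Put $g_0=T(3T+2)+1$. We construct an extension of $\tau_\Sys$ whose coherent points have orders $\kappa$ and, if all of these are even, the parity of $\Comp$. Lemma~\ref{lem:region} then gives the required region in some non-hyperelliptic component. By Theorem~\ref{thm:KZ}, a change of marking carries that component to $\Comp$.

Since $2g-2\ge2T(3T+2)$, at least one of the following holds, and we fix one that does.
\begin{itemize}
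\item[(a)] The list $\kappa$ has at least $T$ odd entries.
\item[(b)] It has at least $T+2$ even entries.
\item[(c)] It has an entry of size at least $3T+2$.
\end{itemize}

\emph{Step 1: the core zeros.} The dual graph $\Gamma$ of $\tau_\Sys$ is cubic. It has no bridge, because the corresponding edge would have period zero, whereas $\Pos(\tau_\Sys)$ is non-empty. By Petersen's theorem~\cite{Petersen}, every bridgeless cubic graph has a perfect matching.

Start with the padding of $\tau_\Sys$. By Lemma~\ref{lem:padding}, choosing one cross edge in each cylinder embeds $\Gamma$ in its edge graph, with all vertices of order $1$. In case (a), do nothing. In case (b), insert a $2$-chain along each edge of a perfect matching of $\Gamma$. This gives $T$ zeros of order $2$. In case (c), insert a $1$-chain along each edge of a spanning tree of $\Gamma$. This gives one zero of order $3T-2$.

Call the resulting vertices \emph{core zeros}. Each lies on a rim of an \emph{intact} cylinder, meaning one in which neither cross edge has been used for an insertion. Assign distinct entries of $\kappa$ to the core zeros: odd entries in case (a), even entries in case (b), and the large entry in case (c).

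\emph{Step 2: blocks.} Inserting a cylinder along a rim of an intact cylinder creates one regular vertex and changes no other order. After forgetting this vertex, it only changes the height and twist of the cylinder. So it preserves the parity, if that is defined. By repeating this, we can replace an intact cylinder by a stack of cylinders, whose cross edges contain a path through any desired number of regular vertices.

For each core zero, choose such a path starting at it. Two core zeros may use opposite ends of the same path. Divide all vertices into disjoint \emph{blocks}, one for each entry of $\kappa$. The block of an assigned entry is an initial subpath at its core zero. Every other block is a subpath of regular vertices. These other blocks are placed one after another, in any order we wish, directly after the block of one core zero. We are free to choose the number $j\ge0$ of edges in each block.

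Insert a $1$-chain along each edge of each block. By Lemma~\ref{lem:orders}, the block becomes a single vertex. Its order is $2j$, plus the order of its core zero if it has one.

\emph{Step 3: the orders.} In this way we can obtain every even entry, and in case (a) also the assigned odd entries. The remaining entries are odd, and their number is even because both $T$ and $2g-2$ are even. Arrange their blocks in neighbouring pairs. In case (c), if the large entry is odd, this means placing its partner directly after it. Choose the length of each of these blocks to give one less than its entry, and insert a $2$-chain along the edge between the two blocks of each pair. The orders are now exactly $\kappa$.

\emph{Step 4: the parity.} Suppose that all entries are even, so that we are in case (b) or (c). After Step 1 all orders are even, and all coherent points have the same parity by Lemma~\ref{lem:coherent}. Steps 2 and 3 then use no chains other than $1$-chains, so they preserve this parity by Lemma~\ref{lem:parity}.

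If it is not the parity of $\Comp$, we modify the construction as follows. In case (b), choose two unassigned entries and make their blocks neighbours. Shorten both blocks by one edge, and insert a $4$-chain along the edge between them. In case (c), the block of the large entry has at least two edges. Shorten it by one edge, and use a $3$-chain in place of a $1$-chain along one of its remaining edges. In both cases the orders are still $\kappa$ by Lemma~\ref{lem:orders}, and the parity changes by Lemma~\ref{lem:parity}.
\end{proof}

\section{Examples and complexity}
\label{sec:examples}

In the principal strata, the constructions give explicit regions in moderate genus.

\begin{exm}
\label{exm:spheres}
Let $d\ge0$ and $n=d+2$, and let $\Sys$ consist of the single pair $([n],[n])$. Then $U(\Sys)$ is the complement of the diagonal line in $\R^n$, and $L=2n$. So the padding of $\tau_\Sys$ gives an iso-Delaunay region homotopy equivalent to the sphere $S^d$ in the principal stratum of genus $5d+13$. There is thus a disconnected region in genus $13$, a connected region that is not simply connected in genus $18$, and a region with non-trivial second homotopy group in genus $23$.
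\end{exm}

If one forgets the marking, then surfaces with different framings can lie in the same component of the stratum. Disconnectedness then appears in smaller genus.

\begin{exm}
\label{exm:pentagon}
Take five triangles $(0,v_j,v_{j+1})$, $j\in\Z/5$, glued around their common vertex $0$. Take also a pentagon made of the triangles
\[
(-v_0,-v_1,-v_2),\qquad(-v_2,-v_3,-v_4),\qquad(-v_0,-v_2,-v_4).
\]
Glue each side $[v_j,v_{j+1}]$ to the side $[-v_{j+1},-v_j]$. This gives a triangulation $\tau$ with eight triangles and two vertices.

The choice $v_j=e^{2\pi ij/5}$ lies in $\Pos(\tau)$ and has cone angles $2\pi$ and $6\pi$. Now take $v_j=e^{4\pi ij/5}$ for $j\ne2$, and $v_2=\frac14e^{8\pi i/5}$. Then $v_j\prec v_{j+1}$ and $v_{j+2}\prec v_j$ for all $j$, so the first seven triangles have positive parameter. The last has parameter $\sin\frac{4\pi}{5}-\frac12\sin\frac{2\pi}{5}>0$. Both cone angles are now $4\pi$.

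By Lemmas~\ref{lem:extension} and~\ref{lem:padding}, both points lift to $\Del(\tau')$, where $\tau'$ is the padding of $\tau$ and has genus $5$. The inserted triangles are precisely those that share two edges with another triangle. So the unordered pair of cone angles of $\tau$ is a locally constant invariant of the unmarked padded surface. Hence the surfaces in $\Str(1^8)$ whose unique Delaunay triangulation is isomorphic to $\tau'$ form a disconnected set.
\end{exm}

For flat cone surfaces, deciding whether a triangulation has a Delaunay realisation with given cone angles is a linear programming problem, by Rivin's theorem~\cite{Rivin}. For translation surfaces the situation is different. We specify a framing by its indices on the fundamental cycles of a spanning tree of the dual graph.

\begin{cor}
It is NP-hard to decide whether a given triangulation is the unique Delaunay triangulation of a translation surface with a given framing.
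\end{cor}

\begin{proof}
Given a list of triples $(i,j,k)$ in $[n]$, it is NP-complete to decide whether some total order places $j$ between $i$ and $k$ for each triple~\cite{Opatrny}. Let $\Sys$ consist of the pair $([n],[n])$ and, for each triple, the pairs $(\{i,k\},\{j\})$ and $(\{j\},\{i,k\})$. As $U(\Sys)$ is open, it is non-empty if and only if such an order exists.

Let $\tau'$ be the padding of $\tau_\Sys$. By Lemmas~\ref{lem:extension} and~\ref{lem:type}, $U(\Sys)$ is non-empty if and only if $\Del^c(\tau')$ is. The function $\delta$ in the proof of Lemma~\ref{lem:coherent} is additive on cycles, so a point is coherent if and only if $\delta$ vanishes on the fundamental cycles. By \eqref{eq:index}, this amounts to prescribing their indices. Both $\tau'$ and these indices can be computed in polynomial time.
\end{proof}

\end{document}
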